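\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hH}{\mathbb{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\PPP}{\mathbf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\SLE}{SLE}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the uniqueness of\\ generalized conformal restriction measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xie recently proved that, for every $c\le1$, the law of a random hull is determined by its avoidance probabilities weighted by the Brownian loop mass. This note gives a simpler proof. We test the hull against an ordinary chordal $\SLE_\kappa$ with fixed endpoints, and then remove the SLE by inspecting the lowest-order Taylor term of a moment function. One statement about random domains covers one-sided, two-sided and radial hulls.
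\end{abstract}

\section{Introduction}

\subsection{Background}

Chordal conformal restriction measures were classified by Lawler, Schramm and Werner~\cite{LSW03}, and radial ones by Wu~\cite{Wu15}. Their uniqueness is immediate, because the restriction formula prescribes the probability of avoiding each test set. In the generalized restriction property with central charge $c\le1$, avoidance is weighted by an exponential of the Brownian loop mass~\cite{LW04}, and uniqueness amounts to undoing this weight. The basic example is $\SLE_\kappa$, where $\kappa\in(0,4]$ is determined by
\begin{equation}\label{eq-c}
c=\frac{(3\kappa-8)(6-\kappa)}{2\kappa}.
\end{equation}
Qian~\cite{Qia21} constructed generalized restriction measures for all $c\le1$.

Uniqueness for the analogous measures on loops is due to Baverez and Jego~\cite{BJ24}. For hulls, Cai and Gao~\cite{CG26} treated $c\in(0,1]$ with loop soup clusters, and Cai~\cite{Cai26} treated $c\in[-2,0)$ with Brownian loop-catchers. Xie~\cite{Xie26} then reached all $c\le1$ by the SLE arc test. Our purpose is to simplify the proof of Xie's theorem.

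\subsection{Main results}

Let $\hH$ be the upper half-plane and $\D$ the unit disk. We consider the three settings of~\cite{Xie26}.
\begin{itemize}
\item A \emph{one-sided hull} is a closed connected $H\subset\overline\hH$ with $H\cap\R=(-\infty,0]$ and $\hH\setminus H$ connected. The \emph{test sets} are the compact $A\subset\overline\hH\setminus(-\infty,0]$ with $\hH\setminus A$ simply connected.
\item A \emph{two-sided hull} is an unbounded closed connected $H\subset\overline\hH$ with $H\cap\R=\{0\}$ and $\C\setminus H$ connected. The test sets are the compact $A\subset\overline\hH\setminus\{0\}$ with $\hH\setminus A$ simply connected.
\item A \emph{radial hull} is a compact $H\subset\overline\D$ with $0\in H$, $H\cap\partial\D=\{1\}$ and $\D\setminus H$ simply connected. The test sets are the compact $A\subset\overline\D\setminus\{0,1\}$ with $\D\setminus A$ simply connected.
\end{itemize}
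In each setting, the $\sigma$-algebra on hulls is generated by the events $\{H\cap A=\emptyset\}$ for test sets $A$. Write $m(K,K')$ for the Brownian loop measure of the loops in $\hH$ (in $\D$ for the radial setting) that meet both $K$ and $K'$. It is finite for disjoint closed sets one of which is compact; see~\cite[Section 2.2]{KL07}. Put
\[
k(H,A):=\1_{\{H\cap A=\emptyset\}}\,e^{\frac c2m(H,A)}.
\]

\begin{theorem}[{\cite[Theorems 1.1 and 3.4]{Xie26}}]\label{thm-main}
Let $c\le1$. In any of the three settings, let $\PPP_1,\PPP_2$ be probability measures on hulls such that
\begin{equation}\label{eq-hyp}
\int k(H,A)\,\PPP_1(dH)=\int k(H,A)\,\PPP_2(dH)\in[0,\infty]
\end{equation}
for every test set $A$. Then $\PPP_1=\PPP_2$.
\end{theorem}

A generalized restriction measure is a probability law $\PPP$ on hulls with
\[
k(H,A)\,\PPP(dH)=Z(A)\,\big((\phi_A^{-1})_\#\PPP\big)(dH)\quad\text{for all test sets }A.
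\]
In the chordal settings, $\phi_A:\hH\setminus A\to\hH$ is conformal with $\phi_A(0)=0$ and $\phi_A(z)\sim z$ at $\infty$, and $Z(A)=\phi_A'(0)^\alpha$. In the radial setting, $\phi_A:\D\setminus A\to\D$ is conformal and fixes $0$ and $1$, and $Z(A)=|\phi_A'(0)|^\alpha|\phi_A'(1)|^\beta$. Taking total masses gives $\int k(H,A)\,\PPP(dH)=Z(A)$, so Theorem~\ref{thm-main} has the following consequence.

\begin{corollary}
For $c\le1$ and given exponents, there is at most one generalized restriction measure in each of the three settings.
\end{corollary}

The proof of Theorem~\ref{thm-main} has two steps. Section~\ref{sec-arc} shows, by elementary complex analysis, that the law of a random domain can be read from the law of a random arc mapped conformally into it. Section~\ref{sec-test} observes that when the arc is a chordal SLE, the integral in~\eqref{eq-hyp} is the density of such a mixture. Apart from the fact that $\SLE_\kappa$ is a simple curve, the only input from SLE theory is the classical boundary perturbation rule~\eqref{eq-bp}.

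\subsection{Discussion and comparison with earlier work}

We keep the guiding idea of~\cite{Xie26}, which is to test against functions of an SLE arc and to read the outcome, after Schwarz reflection, as a composition of independent conformal maps. The loop identity~\eqref{eq-loops} is also used there. Random test sets and mixed moments of bounded observables appear in~\cite{Cai26}, with a precursor in~\cite{LW00}. Moments were used to identify random conformal maps in~\cite{CP14,BJ24}. The simplifications are the following.
\begin{itemize}
\item \emph{No test measure has to be built.} In~\cite{Xie26}, $\SLE_\kappa(\kappa-2)$ is integrated over both endpoints, and the resulting infinite measure is reweighted by a conformal derivative. It is then shown to be finite and restriction covariant, and the radial setting needs a second construction (Lemmas 3.1, 3.2 and 3.5 there). We normalize the uniformizing map of the unknown domain at the endpoints of the test curve, and not at the marked points of the hull. The endpoints can then stay fixed, so ordinary SLE suffices and the radial proof is the same as the one-sided proof.
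\item \emph{No coefficients of conformal maps are needed.} In~\cite[Section 2]{Xie26}, the composition is undone using de Branges' bounds, random triangular matrices and an induction over monomials in the coefficients and their conjugates. We use the values of the maps on an interval, which are real and bounded. The underlying triangularity then reduces to the single limit~\eqref{eq-limit}.
\item \emph{No joint version is needed.} The two-sided case follows by applying the statement for one domain twice, which replaces~\cite[Proposition 2.2]{Xie26}.
\end{itemize}

\section{Random arcs in random domains}\label{sec-arc}

Fix a bounded interval $I=(a,b)$. An \emph{arc over $I$} is the trace $\eta$ of a simple curve from $a$ to $b$ that lies in $\hH$ apart from its endpoints. Let $U_\eta$ be the bounded component of $\hH\setminus\eta$. Let $\cD_I$ be the set of simply connected domains $D\subset\hH$ that agree with $\hH$ near $[a,b]$, with the $\sigma$-algebra generated by the events $\{K\subset D\}$ for compact $K\subset\hH$. When we write $\eta\subset D$, we ignore the endpoints. All measurability questions are settled in Appendix~\ref{app}.

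For $U\in\cD_I$ or $U=U_\eta$, let $f_U:\hH\to U$ be the conformal map that fixes $a$, $b$ and the midpoint of $I$. It extends to a homeomorphism $\hH\cup[a,b]\to U\cup[a,b]$ which maps $I$ increasingly onto itself. Write $g_\eta:=f_{U_\eta}$. For $D\in\cD_I$, the map $f_D$ sends the Jordan curve $\eta\cup I$ to $f_D(\eta)\cup I$, so
\begin{equation}\label{eq-comp}
U_{f_D(\eta)}=f_D(U_\eta)\qquad\text{and hence}\qquad g_{f_D(\eta)}=f_D\circ g_\eta .
\end{equation}

\begin{proposition}\label{prop-mix}
Let $\gamma$ be any random arc over $I$, and let $\sS_D$ be the law of $f_D(\gamma)$. Then a finite measure $\mu$ on $\cD_I$ is determined by the mixture $\int\sS_D\,\mu(dD)$.
\end{proposition}

\begin{proof}
We may assume $I=(-1,1)$. By Schwarz reflection across $I$, each $f_U$ extends to a univalent map on $\Omega:=(\C\setminus\R)\cup I$ with $f_U(0)=0$ and $f_U'(0)>0$. Moreover,
\begin{equation}\label{eq-schwarz}
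|f_U(z)|\le|z|\qquad(z\in\D).
\end{equation}
Indeed, let $\omega(z)$ be the harmonic measure of $I$ in $\hH$ seen from $z$, so that $\D\cap\hH=\{\omega>\frac12\}$. Conformal invariance and the inclusion $U\subset\hH$ give $\omega(f_U(z))\ge\omega(z)$. Thus $f_U(\D)\subset\D$, and Schwarz's lemma gives~\eqref{eq-schwarz}.

Suppose that $\mu_1,\mu_2$ have the same mixture, and in particular the same total mass. For $n\ge1$, consider the bounded holomorphic function
\[
M(z):=\int f_D(z_1)\cdots f_D(z_n)\,(\mu_1-\mu_2)(dD),\qquad z=(z_1,\dots,z_n)\in\D^n .
\]
Integrate the bounded function $\eta\mapsto g_\eta(z_1)\cdots g_\eta(z_n)$ against the two mixtures and subtract. By~\eqref{eq-comp} and Fubini's theorem,
\[
\E\big[M(g_\gamma(z_1),\dots,g_\gamma(z_n))\big]=0\qquad(z\in\D^n).
\]
If $M\not\equiv0$, let $M_d$ be the nonzero homogeneous term of lowest degree $d$ in its Taylor series at $0$. Then $|M(z)|\le C\max_j|z_j|^d$ on $\D^n$. By~\eqref{eq-schwarz} and bounded convergence, for every $z\in\D^n$,
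\begin{equation}\label{eq-limit}
0=\lim_{t\downarrow0}\E\big[t^{-d}M(g_\gamma(tz_1),\dots,g_\gamma(tz_n))\big]=\E\big[g_\gamma'(0)^d\big]\,M_d(z).
\end{equation}
This is impossible, since $g_\gamma'(0)>0$.

Hence $M\equiv0$ for every $n$. The variables $f_D(x)\in(-1,1)$, $x\in I$, therefore have the same mixed moments under $\mu_1$ and $\mu_2$, and so the same joint distribution. They generate the $\sigma$-algebra of $\cD_I$ (Lemma~\ref{lem-maps}), so $\mu_1=\mu_2$.
\end{proof}

\section{Chordal SLE test}\label{sec-test}

\subsection{An SLE with fixed endpoints}

Fix $c\le1$ and let $\kappa\in(0,4]$ satisfy~\eqref{eq-c}. From now on $\gamma$ is a chordal $\SLE_\kappa$ in $\hH$ from $a$ to $b$, and $\sS$ is its law. It is almost surely an arc over $I$~\cite{RS05}, and $\sS_D$ is by definition the law of chordal $\SLE_\kappa$ in $D$. Set
\[
Y_D(\eta):=\1_{\{\eta\subset D\}}\,e^{\frac c2m(\hH\setminus D,\eta)}.
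\]
The boundary perturbation rule, which originates in~\cite{LSW03} and is stated in~\cite[Proposition 3.1]{KL07} (with $\lambda=-c/2$), says that for every $D\in\cD_I$,
\begin{equation}\label{eq-bp}
Y_D(\eta)\,\sS(d\eta)=w(D)\,\sS_D(d\eta),\qquad w(D):=\big(f_D'(a)f_D'(b)\big)^{-\frac{6-\kappa}{2\kappa}}\in(0,1].
\end{equation}

\begin{proposition}\label{prop-test}
Let $\mu$ be a finite measure on $\cD_I$. The function $\eta\mapsto\int Y_D(\eta)\,\mu(dD)$ is finite $\sS$-a.e., and its $\sS$-a.e.\ values determine $\mu$.
\end{proposition}

\begin{proof}
By~\eqref{eq-bp} and Tonelli's theorem, this function is the density with respect to $\sS$ of the finite measure $\int\sS_D\,w(D)\mu(dD)$. By Proposition~\ref{prop-mix} it determines $w\mu$, and hence $\mu$, because $w>0$.
\end{proof}

\subsection{Uniqueness of chordal and radial hulls}

We move the radial setting to $\hH$ by the M\"obius map with $1\mapsto0$ and $0\mapsto i$, which preserves the loop measure. Let $I_+:=(1,2)$ and $I_-:=(-2,-1)$. For a one-sided or radial hull, put $D_+:=\hH\setminus H$. A two-sided hull separates $I_+$ from $I_-$ in $\hH$. As $\C\setminus H$ is connected, $\hH\setminus H$ then has exactly two components $D_+$ and $D_-$, adjacent to $I_+$ and $I_-$. In the chordal settings these domains are simply connected, because the complement of $\hH\setminus H$ in the sphere is connected. So $D_\pm\in\cD_{I_\pm}$ in all cases. By Lemma~\ref{lem-hulls}, it is enough to identify the law of $D_+$, or of $(D_+,D_-)$ in the two-sided setting.

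For an arc $\eta$ over $I_\pm$, let $A_\eta:=\overline{U_\eta}$. If $\eta\subset D_\pm$, then $U_\eta\subset D_\pm$, by~\eqref{eq-comp} applied to the arc $f_{D_\pm}^{-1}(\eta)$. Hence $H\cap A_\eta=\emptyset$ if and only if $\eta\subset D_\pm$. In that case a loop in $\hH$ meets both $H$ and $A_\eta$ exactly when it meets $\eta$ and leaves $D_\pm$. Therefore
\begin{equation}\label{eq-kY}
k(H,A_\eta)=Y_{D_\pm}(\eta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-main} for one-sided and radial hulls]
Let $\eta$ be an arc over $I_+$. Then $A_\eta$ is a test set, unless we are in the radial setting and $i\in A_\eta$, in which case $k(\cdot,A_\eta)\equiv0$. So~\eqref{eq-hyp} holds for every $A_\eta$. By~\eqref{eq-kY} and Proposition~\ref{prop-test}, $D_+$ has the same law under $\PPP_1$ and $\PPP_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} for two-sided hulls]
Let $\eta_\pm$ be any arcs over $I_\pm$, and write $A_\pm:=A_{\eta_\pm}$. We claim that
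\begin{equation}\label{eq-two}
\int Y_{D_+}(\eta_+)\,Y_{D_-}(\eta_-)\,d\PPP_1=\int Y_{D_+}(\eta_+)\,Y_{D_-}(\eta_-)\,d\PPP_2 .
\end{equation}
If $A_+$ meets $A_-$, the integrand vanishes, since $D_+\cap D_-=\emptyset$. Otherwise $A_+\cup A_-$ is a test set. When $H$ avoids it, every loop in $\hH$ that meets both $A_+$ and $A_-$ also meets $H$, so
\begin{equation}\label{eq-loops}
m(H,A_+)+m(H,A_-)=m(H,A_+\cup A_-)+m(A_+,A_-).
\end{equation}
By~\eqref{eq-kY}, the integrand in~\eqref{eq-two} is thus $k(H,A_+\cup A_-)$ times the constant $e^{\frac c2m(A_+,A_-)}\in(0,\infty)$. The claim follows from~\eqref{eq-hyp}.

By the first assertion of Proposition~\ref{prop-test}, the two measures $Y_{D_-}(\eta_-)\,d\PPP_j$ are finite for almost every SLE arc $\eta_-$. For such $\eta_-$, apply the proposition over $I_+$ to their images under $H\mapsto D_+$. By~\eqref{eq-two}, for every measurable $B\subset\cD_{I_+}$,
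\[
\int\1_{\{D_+\in B\}}\,Y_{D_-}(\eta_-)\,d\PPP_1=\int\1_{\{D_+\in B\}}\,Y_{D_-}(\eta_-)\,d\PPP_2 .
\]
Now fix $B$, and apply the proposition over $I_-$ to the images of $\1_{\{D_+\in B\}}\,d\PPP_j$ under $H\mapsto D_-$. This gives $\PPP_1[D_+\in B,\,D_-\in B']=\PPP_2[D_+\in B,\,D_-\in B']$ for every measurable $B'\subset\cD_{I_-}$. Hence $(D_+,D_-)$ has the same law under $\PPP_1$ and $\PPP_2$.
\end{proof}

\appendix
\section{Measurability}\label{app}

Arcs carry the Borel $\sigma$-algebra of the Hausdorff metric. A disk is \emph{rational} if its center and radius are.

\begin{lemma}\label{lem-maps}
On the set of domains $U$ considered in Section~\ref{sec-arc}, the following generate the same $\sigma$-algebra: the events $\{K\subset U\}$ for compact $K\subset\hH$; the variables $f_U(x)$ for $x\in I$; and the map $U\mapsto f_U$, for the topology of locally uniform convergence.
\end{lemma}

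\begin{proof}
Take $I=(-1,1)$. The univalent maps $f$ on $\Omega$ with $f(0)=0<f'(0)$ form a Polish space, since by Hurwitz's theorem they form a closed set once the zero map is added. A countable family of Borel functions that separates the points of a Polish space generates its Borel $\sigma$-algebra~\cite[Corollary 15.2]{Kec95}. The evaluations at rational $x\in I$ are such a family, by the identity theorem. The sets $\{f:K\subset f(\Omega)\}$ with $K\subset\C$ compact are open, and those with $K$ a closed rational disk separate points, by uniqueness of the Riemann map. Now pull back by $U\mapsto f_U$. Since $f_U(\Omega)$ is the union of $U$, $I$ and the mirror image of $U$, each event $\{K\subset f_U(\Omega)\}$ is empty or a countable intersection of events $\{K'\subset U\}$, and it equals $\{K\subset U\}$ if $K\subset\hH$.
\end{proof}

The sets $\{\eta:K\subset U_\eta\}$ are open, so $\eta\mapsto g_\eta$ is measurable. The arc $f_D(\eta)$ is measurable in $D$ and continuous in $\eta$, hence jointly measurable. Next, for $F\subset\overline\hH$ closed and $O\subset\hH$ open, compactness gives the following criterion.
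\begin{itemize}
\item[$(*)$] $F\cap\hH\subset O$ if and only if each set $\{z\in F:|z|\le n,\ \Im z\ge1/n\}$ is covered by finitely many open rational disks whose closures lie in $O$.
\end{itemize}
So the event $\{\eta\subset D\}$ is jointly measurable in $(D,\eta)$, and likewise $\{\ell\subset D\}$ for loops $\ell$. By Tonelli's theorem, $m(\hH\setminus D,\eta)$ and $Y_D(\eta)$ are jointly measurable, and $w(D)=\int Y_D\,d\sS$ is measurable.

\begin{lemma}\label{lem-hulls}
The $\sigma$-algebra on hulls is generated by $H\mapsto D_+$ in the one-sided and radial settings, and by $H\mapsto(D_+,D_-)$ in the two-sided setting.
\end{lemma}

\begin{proof}
A compact $K\subset D_\pm$ is enclosed by the image under $f_{D_\pm}$ of a large circular arc over $I_\pm$, and hence by a polygonal arc in $D_\pm$ with rational vertices. So $\{K\subset D_\pm\}$ is the union of the events $\{H\cap A_\eta=\emptyset\}$ over the countably many rational polygonal arcs $\eta$ over $I_\pm$ with $K\subset U_\eta$. Each of these events is empty or a generator, so $D_\pm$ is measurable. Conversely, a test set $A$ can meet $H$ only inside $\hH$. Thus $(*)$, with $F=A$ and $O=\hH\setminus H$, expresses $\{H\cap A=\emptyset\}$ through countably many events $\{K\subset D_\pm\}$ with $K$ a closed disk.
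\end{proof}

\end{document}
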